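\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Metric Distortion by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Frank, Hastings, Ramakrishnan, Wang, and Ye proved that a randomized voting rule can achieve metric distortion $2.1248$. Their proof ends with a computer check of a numerical certificate. We set out to give a simpler proof, and \emph{we do not reach their constant for general metrics}. We prove two partial results, each in about two pages and without a computer. An explicit stable lottery has distortion at most $2.15$ on all metrics. A second rule has distortion at most $2.12$ on two-level metrics, the class that yields the best known lower bound of $2.11264$.
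\end{abstract}

\section{Introduction}

Voters can usually rank their options, but they can rarely say how much each option costs them. The \emph{metric distortion} framework \cite{ABEPS} measures the price of this missing information. Voters and candidates lie in an unknown metric space, and each voter ranks the candidates from nearest to farthest. A voting rule sees only the rankings and tries to choose a candidate whose average distance to the voters is small. Its \emph{distortion} is its worst-case approximation ratio.

\paragraph{Progress toward the optimum.}
The best deterministic rules have distortion exactly $3$ \cite{ABEPS,GHS}. For randomized rules, Charikar and Ramakrishnan \cite{CR} proved a lower bound of $2.11264$. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW} gave an upper bound of $2.753$, which Frank \cite{Frank} and Ye \cite{Ye} independently lowered to $5/2$.

The latest bounds come from generalizations of the stable lotteries of Cheng, Jiang, Munagala, and Wang \cite{CJMW}. Shah \cite{Shah} proved $2.1441$ with a computer-verified certificate and later improved this to about $2.136$. Cai et al.\ \cite{Cai} reached $2.1248$. Their proof reduces the problem to inequalities in up to four variables, treats two boundary regimes by hand, and checks the rest by computer. The best bound with a written-out hand proof that we know of is their $7/3$. They also remark that the method behind it gives $11/5$.

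\subsection{Our contributions and technical overview}

Our first result holds for all metrics, but its constant is weaker than those of \cite{Cai,Shah}.

\begin{theorem}\label{thm:general}
There is a randomized voting rule with distortion at most $2.15$.
\end{theorem}

Our second result has a constant below $2.1248$, but it restricts the metric. Call a metric \emph{two-level} if the distances from some optimal candidate to the candidates take at most one nonzero value.

\begin{theorem}\label{thm:twolevel}
There is a randomized voting rule with distortion at most $2.12$ on two-level metrics.
\end{theorem}

Neither theorem implies the main theorem of \cite{Cai}. Section~\ref{sec:discussion} explains what is missing. The proofs rely on Brouwer's fixed-point theorem and elementary analysis only.

\paragraph{The voting rules.}
The rule for Theorem~\ref{thm:general} is a $g$-stable lottery in the sense of \cite{Cai}, with a convex function $g$ made of four line segments. The rule for Theorem~\ref{thm:twolevel} solves a system of linear inequalities, one for each set of candidates.

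\paragraph{The analysis.}
For Theorem~\ref{thm:general}, we cut each voter's ranking at a random depth. Disagreements with the optimal candidate across the cut bound the voter's distance to that candidate from below. This leaves one inequality in three variables. Convexity reduces it to three inequalities in one variable, which are settled by quadratic estimates.

For Theorem~\ref{thm:twolevel}, we show that if the linear system is infeasible, then the sets with violated constraints cover the support of some lottery. A minimal subcover behaves like a partition, and a count of pairs gives a contradiction.

\subsection{Related work}

Theorem~\ref{thm:general} is a streamlined and weaker form of the arguments in \cite{Cai,Shah}. Both papers slice the metric into levels and telescope a potential $W$ across them, and our random cut is another way to carry out that step. The multiplier $\beta$ and the bound on the score of a set appear in Section~6 and Appendix~C of \cite{Cai}. That appendix also uses a convexity case split similar to ours in one boundary regime. What we add is a choice of activation for which the reduction to one variable works everywhere, and a certificate small enough to check by hand.

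Activation functions and the picture of a ranking as an interval come from Charikar, Lassota, Ramakrishnan, Vetta, and Wang \cite{CLRVW}. The distance estimates in Section~\ref{sec:cuts} are those behind the biased metrics of \cite{CR,CRWW}.

Two-level metrics include the $(0,1,2,3)$-metrics, for which \cite{CR} proved the lower bound $2.11264$ and an upper bound of $2.1397$. They also include the metrics that \cite{Cai} used to show that no $g$-stable rule beats $2.1232$. So on this class, the rule of Theorem~\ref{thm:twolevel} is strictly better than every $g$-stable rule.

\section{Preliminaries and notation}

\paragraph{Elections and distortion.}
An election has a finite set $V$ of voters and a finite set $C$ of candidates. Each voter $v$ has a strict ranking $\succ_v$ of $C$, and $\E_v$ denotes the average over voters. We consider pseudometrics $d$ on $V\cup C$ such that $b\succ_v c$ implies $d(v,b)\le d(v,c)$. A \emph{lottery} $D$ is a probability distribution on $C$. Let
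\[
\cost(b)=\E_v[d(v,b)],\qquad \cost(D)=\E_{b\sim D}[\cost(b)],
\]
and let $a^\star$ be a candidate of minimum cost. A rule has distortion at most $1+2\lambda$ if its output always satisfies
\[
\cost(D)-\cost(a^\star)\le 2\lambda\,\cost(a^\star).
\]
Given $\lambda\in(\frac12,1)$, we write $\kappa=1-\lambda$ and $\eps=\lambda-\frac12$.

\paragraph{The depth line.}
Fix a lottery $D$ and a voter $v$. Lay the candidates along $[0,1]$ from $v$'s best to $v$'s worst, giving candidate $b$ the interval
\[
[\ell_v(b),\ \ell_v(b)+D(b)],\qquad\text{where}\quad \ell_v(b)=\Pr_{c\sim D}[c\succ_v b].
\]
A candidate of probability zero occupies a single point. For a nonempty set $I\subseteq C$, define two depths:
\begin{itemize}
\item $u_v(I)$ is the left endpoint of $v$'s best candidate outside $I$, or $1$ if $I=C$;
\item $m_v(I)$ is the right endpoint of $v$'s worst candidate inside $I$.
\end{itemize}
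The intervals of $I$ fill $[0,u_v(I))$ and lie within $[0,m_v(I)]$, so
\[
u_v(I)\le D(I)\le m_v(I).
\]
Also, $1-m_v(I)$ is the probability that $v$ ranks a draw from $D$ below every member of $I$.

\section{Lotteries in equilibrium}

Both rules come from the following form of the Knaster--Kuratowski--Mazurkiewicz lemma. The map in the proof is Nash's \cite{Nash}.

\begin{lemma}\label{lem:kkm}
Let $h_b$, for $b\in C$, be continuous real functions on the set of lotteries. Suppose that every lottery $D$ has a candidate $b$ in its support with $h_b(D)\le0$. Then some lottery satisfies $h_b(D)\le0$ for all $b\in C$.
\end{lemma}

\begin{proof}
Let $h_b^+=\max\{h_b,0\}$ and $h^+=\sum_b h_b^+$. By Brouwer's theorem, the map
\[
D(b)\ \mapsto\ \frac{D(b)+h_b^+(D)}{1+h^+(D)}
\]
has a fixed point $D$. There, $h_b^+(D)=D(b)\,h^+(D)$ for every $b$. Taking $b$ in the support with $h_b(D)\le0$ gives $h^+(D)=0$.
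\end{proof}

\begin{definition}
Let $f:[0,1]\to\mathbb R$ be continuous with $\int_0^1f=0$. The \emph{score} of a candidate $b$ is
\[
\score_b(D)=\E_v\int_0^1 f\bigl(\ell_v(b)+sD(b)\bigr)\,ds.
\]
A lottery is \emph{$f$-stable} if every candidate has score at most $0$.
\end{definition}

Scores are continuous in $D$, and $\sum_bD(b)\,\score_b(D)=\int_0^1f=0$. Hence some candidate in the support has a nonpositive score, and Lemma~\ref{lem:kkm} shows that an $f$-stable lottery exists in every election. For decreasing $f$, these are the $g$-stable lotteries of \cite{Cai}, with $g(r)$ an affine rescaling of $f(1-r)$.

\section{Levels and cuts}\label{sec:cuts}

Fix a metric, an optimal candidate $a^\star$, and a lottery $D$. Let $\rho(b)=d(a^\star,b)$, and for $t\ge0$ let $I_t=\{b\in C:\rho(b)\le t\}$. Every level set $I_t$ contains $a^\star$. If $c\succeq_v c'$, then
\begin{equation}\label{eq:inversion}
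\rho(c)\ \le\ d(a^\star,v)+d(v,c')\ \le\ 2d(v,a^\star)+\rho(c').
\end{equation}

\begin{lemma}\label{lem:levels}
Let $W:[0,1]\to\mathbb R$ be continuous, piecewise linear, and nonincreasing, with $W(0)=\lambda$ and $W(1)=0$. Every voter $v$ satisfies
\begin{align}
\E_{b\sim D}[d(v,b)]-d(v,a^\star)&\le\int_0^\infty\bigl(1-m_v(I_t)\bigr)\,dt,\label{eq:excess}\\
\int_0^\infty\bigl(W(u_v(I_t))-W(m_v(I_t))\bigr)\,dt&\le2\lambda\,d(v,a^\star).\label{eq:cut}
\end{align}
\end{lemma}

\begin{proof}
If $b\succeq_v c$, then $d(v,b)\le d(v,c)\le d(v,a^\star)+\rho(c)$. So $d(v,b)-d(v,a^\star)\le\min_{c\preceq_v b}\rho(c)$. This minimum exceeds $t$ exactly when $b$ is ranked below all of $I_t$, which has probability $1-m_v(I_t)$. Integrating over $t$ gives \eqref{eq:excess}.

For \eqref{eq:cut}, fix a cut $z\in(0,1)$ and let
\[
T_z=\{t\ge0:\ u_v(I_t)<z<m_v(I_t)\}.
\]
Take $t,t'\in T_z$. Some $c\notin I_t$ has its left endpoint before $z$, and some $c'\in I_{t'}$ has its right endpoint after $z$. Then $c\succeq_v c'$, so \eqref{eq:inversion} gives
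\[
t-t'<\rho(c)-\rho(c')\le2d(v,a^\star).
\]
Thus $T_z$ has measure $|T_z|\le2d(v,a^\star)$. By Fubini's theorem, the left side of \eqref{eq:cut} equals $\int_0^1|T_z|\,(-W'(z))\,dz$. The weight $-W'$ is nonnegative and has integral $\lambda$.
\end{proof}

\section{Distortion $2.15$ on all metrics}

We use one function both to choose the cut and to define the rule. Call $W:[0,1]\to\mathbb R$ \emph{admissible} if it is continuous, convex, piecewise linear, and nonincreasing, and
\[
W(0)=\lambda,\qquad W=0\ \text{ on }[\kappa,1],\qquad \int_0^1W=\eps.
\]
We count $0$ as a breakpoint of $W$. Define
\[
f(z)=\kappa-z+W(z),\qquad F(z)=\int_0^zf.
\]
Then $f$ is convex, its slopes are at most $-1$, it is nonpositive on $[\kappa,1]$, and $\int_0^1f=0$. Consequently $F(0)=F(1)=0$ and $F>0$ on $(0,1)$.

\begin{proposition}\label{prop:criterion}
Let $W$ be admissible. Suppose that for every breakpoint $u<\kappa$ and every $p\in(0,1)$ with $u+p\le1$,
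\begin{equation}\label{eq:criterion}
W(u)\,\frac{F(1-p)}{p}\ \ge\ F(u+p)-F(u).
\end{equation}
Then every $f$-stable lottery has distortion at most $1+2\lambda$.
\end{proposition}

\subsection{Proving the bound}

The next lemma is the inequality we need for one voter and one level set.

\begin{lemma}\label{lem:key}
Assume the hypotheses of Proposition~\ref{prop:criterion}. Let $0<x<1$ and $\beta=(1-x)/F(x)$. Whenever $0\le u\le x\le m\le1$,
\[
1-m\ \le\ W(u)-W(m)+\beta\bigl[F(u)+F(m)-F(m-x+u)\bigr].
\]
\end{lemma}

\begin{proof}
Let $y=x-u$. The bracket equals $F(x)-N$, where
\[
N=F(x)-F(u)-F(m)+F(m-y)=\int_u^x\bigl(f(s)-f(s+m-x)\bigr)\,ds.
\]
Since $\beta F(x)=1-x$, the claim is equivalent to
\begin{equation}\label{eq:N}
\beta N\ \le\ m-x+W(u)-W(m)\ =\ f(u)-f(m)-y.
\end{equation}

\emph{Case 1: $\beta y\le1$.} The integrand of $N$ is nonnegative, and by convexity it is largest at $s=u$. So $\beta N\le f(u)-f(m-y)$. The slopes of $f$ are at most $-1$, so $f(m-y)\ge f(m)+y$. This gives \eqref{eq:N}.

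\emph{Case 2: $\beta y>1$.} Fix $u$ and $x$. Away from breakpoints, convexity gives
\[
\frac{\partial}{\partial m}\bigl(\beta N+f(m)\bigr)=\beta\bigl(f(m-y)-f(m)\bigr)+f'(m)\ \ge\ (\beta y-1)\,|f'(m)|\ \ge\ 0.
\]
So it suffices to prove \eqref{eq:N} at $m=1$. With $p=1-x$, it then reads
\[
\Theta(u):=W(u)-\beta\bigl(F(u+p)-F(u)\bigr)\ \ge\ 0.
\]
We prove this for all $u\in[0,x]$. The difference $f(u)-f(u+p)$ is nonincreasing in $u$, so $\Theta$ is concave wherever $W$ is linear. Its minimum is therefore attained at $x$ or at a breakpoint. At $x$ we have $\Theta(x)=W(x)+p>0$. At a breakpoint $u\ge\kappa$ we have $\Theta(u)\ge0$ because $f\le0$ on $[\kappa,1]$. At every other breakpoint, $\Theta(u)\ge0$ is \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $D$ be $f$-stable. By Lemma~\ref{lem:levels}, it suffices to show that every set $I\ni a^\star$ satisfies
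\begin{equation}\label{eq:goal}
\E_v[1-m]\ \le\ \E_v[W(u)-W(m)],\qquad\text{where } u=u_v(I),\ m=m_v(I).
\end{equation}
Let $x=D(I)$. If $x=1$, then $m=1$ and \eqref{eq:goal} is immediate.

If $x=0$, then $u=0$, and the definition of $f$ gives $1-m=W(u)-W(m)+f(m)$. Since $m\ge\ell_v(a^\star)$ and $D(a^\star)=0$, we have $\E_v[f(m)]\le\score_{a^\star}(D)\le0$.

Finally, let $0<x<1$. The intervals of $I$ fill $[0,u)$, and their remaining length $x-u$ lies in $[u,m]$. As $f$ is decreasing, its integral over these intervals is smallest when the remaining length is pushed against $m$. So this integral is at least the bracket in Lemma~\ref{lem:key}. Averaged over voters, the same integral equals $\sum_{b\in I}D(b)\,\score_b(D)\le0$. Since $\beta>0$ does not depend on the voter, averaging Lemma~\ref{lem:key} gives \eqref{eq:goal}.
\end{proof}

\subsection{Verifying the bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
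Take $\lambda=23/40$, so that $\kappa=17/40$, $\eps=3/40$, and $1+2\lambda=2.15$. Let $W$ interpolate linearly between the values in the second column below, and let it vanish on $[\kappa,1]$. Write $\Omega(z)=\int_z^1W$.
\[
\begin{array}{ccc@{\qquad}cc}
\toprule
u&W(u)&\Omega(u)&\lambda W(u)&\frac12\bigl(\kappa-u+\frac12W(u)\bigr)^2+\Omega(u)\\
\midrule
0&23/40&3/40&0.3306\ldots&0.3288\ldots\\
9/40&9/160&51/12800&0.0323\ldots&0.0300\ldots\\
3/10&3/160&3/2560&0.0107\ldots&0.0102\ldots\\
17/40&0&0&&\\
\bottomrule
\end{array}
\]
The slopes of $W$ are $-83/36$, $-1/2$, $-3/20$, and $0$, and $\Omega(0)=\eps$. So $W$ is admissible. Integrating $f$ gives $F(z)=(1-z)(\eps+z/2)-\Omega(z)$, and hence
\begin{equation}\label{eq:sides}
\frac{F(1-p)}p=\lambda-\frac p2-\frac{\Omega(1-p)}p,
\qquad
F(u+p)-F(u)\le p(\kappa-u)-\frac{p^2}2+\Omega(u).
\end{equation}
We check \eqref{eq:criterion} at the three breakpoints below $\kappa$.

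\emph{Case 1: $p\le\lambda$.} Here $\Omega(1-p)=0$, so it suffices that
\[
\lambda W(u)\ \ge\ p\bigl(\kappa-u+\tfrac12W(u)\bigr)-\tfrac12p^2+\Omega(u).
\]
The maximum of the right side over all real $p$ is the last column of the table. In each row it is less than $\lambda W(u)$.

\emph{Case 2: $p>\lambda$ and $u>0$.} Here $\kappa-u\le0.2$ and $\Omega(u)<0.004$. By \eqref{eq:sides}, the right side of \eqref{eq:criterion} is at most $p(0.2-p/2)+0.004<0$. The left side is nonnegative.

\emph{Case 3: $p>\lambda$ and $u=0$.} Let $x=1-p<\kappa$. Then $F(p)=\lambda x-x^2/2$, and \eqref{eq:criterion} becomes
\begin{equation}\label{eq:last}
\frac{\lambda\,\Omega(x)}{1-x}\ \le\ \lambda\eps-\frac{\lambda x}2+\frac{x^2}2\ =\ \frac12\Bigl(x-\frac\lambda2\Bigr)^2+\frac{23}{12800}.
\end{equation}
We treat each linear piece of $W$ in turn.
\begin{itemize}
\item For $x\le9/40$, we have $\Omega(x)=\eps-\lambda x+\frac{83}{72}x^2$. After multiplying \eqref{eq:last} by $1-x$, the constant and linear terms cancel. What remains is $\frac{83}{36}\lambda\le\lambda+1-x$. The left side is below $1.33$ and the right side is at least $1.35$.
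\item For $9/40\le x\le3/10$, let $s=3/10-x$. Then $\Omega(x)=\frac3{2560}+\frac{3s}{160}+\frac{s^2}4$ and $\lambda/(1-x)\le5/6$. The right side of \eqref{eq:last} exceeds the left by at least
\[
\frac{23}{25600}-\frac{9s}{320}+\frac{7s^2}{24}.
\]
This is positive, since its discriminant is $\frac{81}{102400}-\frac{161}{153600}<0$.
\item For $3/10\le x<\kappa$, the left side of \eqref{eq:last} is at most $\Omega(x)\le\frac3{2560}<\frac{23}{12800}$.
\end{itemize}
By Proposition~\ref{prop:criterion}, the rule that outputs an $f$-stable lottery has distortion at most $2.15$.
\end{proof}

\section{Distortion $2.12$ on two-level metrics}

In this section $\lambda=0.56$ and $\eps=0.06$. Say that a voter \emph{leads with} $I$ if she ranks every member of $I$ above every other candidate. Let $\pi(I)$ be the fraction of voters who lead with $I$. Our rule outputs any lottery provided by the following proposition.

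\begin{proposition}\label{prop:sets}
Every election has a lottery such that, for all nonempty $I\subseteq C$,
\begin{equation}\label{eq:sets}
\E_v[1-m_v(I)]\ \le\ \lambda\bigl(1-\pi(I)\bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:twolevel}]
Suppose that $\rho$ takes values in $\{0,T\}$, and let $I=I_0$. By \eqref{eq:inversion}, a voter who does not lead with $I$ has $2d(v,a^\star)\ge T$. Together with \eqref{eq:excess} and \eqref{eq:sets}, this gives
\[
\cost(D)-\cost(a^\star)\le T\,\E_v[1-m_v(I)]\le\lambda T\bigl(1-\pi(I)\bigr)\le2\lambda\,\cost(a^\star).\qedhere
\]
\end{proof}

\subsection{From sets to blocks}

We reduce Proposition~\ref{prop:sets} to a statement about disjoint blocks.

\begin{lemma}\label{lem:blocks}
Let blocks $1,\dots,k$ have positive masses $x_1,\dots,x_k$ with sum $1$. Arrange the blocks in a random order with an arbitrary distribution. Let $\pi_i$ be the probability that block $i$ comes first, and let $q_i$ be the expected total mass after block $i$. Then $q_i\le\lambda(1-\pi_i)$ for some $i$.
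\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Let $h_b(D)$ be the maximum, over sets $I\ni b$, of the left side of \eqref{eq:sets} minus the right side. This is continuous in $D$. By Lemma~\ref{lem:kkm}, it suffices to show that no lottery has its support covered by sets that violate \eqref{eq:sets}.

Suppose that $D$ is such a lottery, and let $I^1,\dots,I^k$ be a minimal cover of its support by violating sets. Assign each candidate in the support to one of these sets that contains it. The candidates assigned to $I^i$ form block $i$, with mass $x_i$ under $D$. By minimality, each $I^i$ contains a candidate of positive probability that lies in no other set of the cover. In particular $x_i>0$.

Draw a uniformly random voter $v$, and order the blocks by increasing $m_v(I^i)$, breaking ties arbitrarily. Block $i$ and all earlier blocks lie within $[0,m_v(I^i)]$ on her depth line. Hence $q_i\ge\E_v[1-m_v(I^i)]$.

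If $v$ leads with $I^i$, then $m_v(I^i)=D(I^i)$. Every other $I^j$ has a candidate of positive probability outside $I^i$, so $m_v(I^j)>m_v(I^i)$ and block $i$ comes first. Hence $\pi_i\ge\pi(I^i)$.

Since every $I^i$ violates \eqref{eq:sets}, we get $q_i>\lambda(1-\pi_i)$ for all $i$. This contradicts Lemma~\ref{lem:blocks}.
\end{proof}

\subsection{Counting pairs of blocks}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Suppose that $q_i>\lambda(1-\pi_i)$ for all $i$. Then $k\ge2$. Label the blocks so that $\pi_1\ge\pi_2\ge\cdots$, and define
\[
g_i=\lambda x_i\pi_i-\tfrac12x_i^2=\tfrac12\lambda^2\pi_i^2-\tfrac12(x_i-\lambda\pi_i)^2.
\]
Split the blocks into a set $H$ and a nonempty set $L$. Write $\mu=\sum_{i\in L}x_i$ and $G=\sum_{i\in L}g_i$. In the sum $\sum_{i\in L}x_iq_i$, each pair of blocks within $L$ is counted once. A block of $H$ contributes nothing when it comes first. Therefore
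\[
\lambda\sum_{i\in L}x_i(1-\pi_i)\ <\ \sum_{i\in L}x_iq_i\ \le\ \frac12\Bigl(\mu^2-\sum_{i\in L}x_i^2\Bigr)+\mu\sum_{j\in H}x_j(1-\pi_j).
\]
Dividing by $\mu$ and using $\sum_{j\in H}x_j=1-\mu$ gives
\begin{equation}\label{eq:pairs}
\eps\ <\ \sum_{j\in H}x_j\bigl(\tfrac12-\pi_j\bigr)+\frac G\mu.
\end{equation}
For $H=\varnothing$, this says that $\sum_ig_i>\eps$, or equivalently
\begin{equation}\label{eq:all}
\sum_i(x_i-\lambda\pi_i)^2\ <\ \lambda^2\sum_i\pi_i^2-0.12.
\end{equation}
In particular $\sum_i\pi_i^2>0.382$.

For general $H$, let $\psi(x)=x(\lambda-x)/(2\lambda)$, which is at most $\lambda/8=0.07$. We have $x_j(\frac12-\pi_j)=\psi(x_j)-g_j/\lambda$ and $\sum_{j\in H}g_j>\eps-G$. So \eqref{eq:pairs} yields
\begin{equation}\label{eq:heavy}
0.1671\ <\ \eps+\frac\eps\lambda\ <\ \sum_{j\in H}\psi(x_j)+\frac G\lambda+\frac G\mu.
\end{equation}

\paragraph{Step 1. The sum $Q=\sum_{i\ge2}\pi_i^2$ exceeds $0.16$.}
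Suppose not, and take $H=\{1\}$. Then $G\le\lambda^2Q/2\le0.025088$, so $G/\lambda\le0.0448$. By \eqref{eq:heavy},
\[
\psi(x_1)+G/\mu>0.122.
\]
Also $\mu=1-x_1\ge q_1>\lambda(1-\pi_1)\ge\lambda\sqrt Q$, which gives $G/\mu\le\lambda\sqrt Q/2\le0.112$. Thus $\psi(x_1)+G/\mu$ is at most
\[
\begin{cases}
0.07+0.051&\text{if }x_1\le0.5,\\
0.027+0.058&\text{if }0.5<x_1\le0.56,\\
0+0.112&\text{if }x_1>0.56.
\end{cases}
\]
Each value is below $0.122$, a contradiction.

\paragraph{Step 2. The remainder $r=1-\pi_1-\pi_2$ exceeds $0.17$.}
Step 1 gives $1-\pi_1\ge\sqrt Q>0.4$. So every $\pi_i$ is below $0.6$, and $\sum_i\pi_i^2\le0.6^2+0.4^2=0.52$. By \eqref{eq:all} and the Cauchy--Schwarz inequality,
\[
x_1+x_2<\lambda(1-r)+\sqrt{2(0.52\lambda^2-0.12)}<\lambda(1-r)+0.295.
\]
We may therefore take $H=\{1,2\}$, with $\mu>0.145+\lambda r$ and $G\le\lambda^2r^2/2$. The right side of \eqref{eq:heavy} is then at most
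\[
0.14+\frac{\lambda r^2}2+\frac{\lambda^2r^2}{2(0.145+\lambda r)}.
\]
This increases with $r$, and at $r=0.17$ it is less than $0.14+0.0081+0.0189=0.167$. So $r>0.17$.

\paragraph{Step 3. The contradiction.}
Let $(a_i)$ and $(b_i)$ be nonincreasing nonnegative sequences, and suppose that each partial sum of $(a_i)$ is at most the corresponding partial sum of $(b_i)$. Summation by parts gives $\sum a_i^2\le\sum a_ib_i\le\sum b_i^2$.

By Step 2, $\pi_1+\pi_2<0.83$. If $\pi_1\le0.47$, compare $(\pi_1,\pi_2,\dots)$ with $(0.47,0.36,0.17,0,\dots)$. This gives $\sum_i\pi_i^2\le0.3794$, contrary to \eqref{eq:all}. If $\pi_1>0.47$, compare $(\pi_2,\pi_3,\dots)$ with $(0.36,0.17,0,\dots)$. This gives $Q\le0.1585$, contrary to Step 1.
\end{proof}

\section{Discussion}\label{sec:discussion}

A proof of $2.1248$ for all metrics that can be checked by hand remains open. Each of our two arguments stops short for a different reason.

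\paragraph{Better activation functions.}
Cai et al.\ \cite{Cai} report that the optimal distortion of $g$-stable lotteries lies between $2.12465$ and $2.12466$. Any proof of $2.1248$ within this family must therefore use an activation whose distortion is within $1.5\cdot10^{-4}$ of optimal. Their activation departs from a straight line at both ends of the ranking, and their analysis uses the score of $a^\star$ across levels. We give up the departure at the bottom of the ranking, and we use the score of $a^\star$ only for levels of mass zero. These two choices are what keep Lemma~\ref{lem:key} short.

\paragraph{More than two levels.}
The covering argument has room to spare in its constant, but the constraints \eqref{eq:sets} cannot simply be added over levels. Suppose that a voter ranks four candidates with $\rho$-values $1,0,2,1$, in this order. She leads with neither $I_0$ nor $I_1$, so adding the constraints charges her twice. Yet \eqref{eq:inversion} forces only $2d(v,a^\star)\ge1$. The random cut avoids this double charge, but we do not know how to combine it with a minimal cover. A combination that lost less than $0.0048$ in distortion would prove the theorem of \cite{Cai}.

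\end{document}
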